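\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\med}{med}

\begin{document}
\title{The Value of Informationally Robust Cheap Talk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender with state-independent preferences talks to a receiver who has an arbitrarily weak private signal. For two states, Arieli, Gradwohl and Smorodinsky determined when such a signal cannot lower the sender's best equilibrium utility, and conjectured that binary signals are always the worst for her. We compute the utility she can guarantee in every two-state game, and show that the conjecture is false: the worst case can require a number of signals that is linear in the number of actions. We then extend their robustness theorem to any finite state space. We give a necessary condition and a sufficient condition, both of which reduce to theirs for two states, and an exact criterion for generic priors when a single hyperplane carries all ties between good and bad actions. In general, it is NP-hard to tell whether all of the sender's gain from communication is robust or none of it is.
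\end{abstract}

\section{Introduction}
An expert who cares only about the decision, and not about the state, can still gain from cheap talk. \citet{LR} showed that her best equilibrium utility $v_0^*(\pi)$ is the quasiconcave envelope of her indirect utility at the prior $\pi$. The equilibria behind this result keep her exactly indifferent among her messages. If the receiver has a private signal, however weak, the value of a message depends on the state, and the indifferences may break.

\citet{AGS}, henceforth AGS, introduced the utility $\hat v(\pi)$ that the sender can guarantee against all sufficiently weak signals. Their main theorem says that, with two states, $\hat v(\pi)=v_0^*(\pi)$ exactly when the optimum needs no communication or is attained by an equilibrium that sometimes reveals a state. In the remaining games they computed the guarantee $\hat v_b(\pi)$ against binary signals and bounded $\hat v(\pi)$. They conjectured that $\hat v=\hat v_b$, and asked what happens with more states. We take up both questions.

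Theorem~\ref{th:value} determines $\hat v(\pi)$ in every two-state game, in terms of a family of finite zero-sum games. It contains the main theorem of AGS, and it refutes their conjecture in their own five-action example (Corollary~\ref{cor:example}). Theorem~\ref{th:signals} shows that the conjecture cannot be repaired by replacing two signals with any other fixed number.

We then allow any finite number of states. Theorem~\ref{th:necessary} shows that a nontrivial optimum can be robust only if some optimal equilibrium \emph{rules out} a state, and Theorem~\ref{th:sufficient} gives a polyhedral sufficient condition. With two states, these are the two directions of the theorem of AGS. Theorem~\ref{th:wall} shows that the sufficient condition is generically necessary in a natural class of games. Finally, Theorem~\ref{th:hard} shows that, unless $\mathrm P=\mathrm{NP}$, no criterion that can be checked in polynomial time covers all games.

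\subsection{Illustrative Examples}
Our first example is Example 3 of AGS.

\begin{example}\label{ex:five}
There are two equally likely states. As his belief crosses $0.2,0.4,0.6,0.8$, the receiver moves through five actions, worth $(u_1,\dots,u_5)=(0,3,1,4,x)$ to the sender, where $1<x<3$.
\end{example}

Here $v_0^*(\pi)=3$. Under a weak signal, the sender can get about $x$ by sometimes revealing state $1$. There are two other informative equilibria. One places the beliefs near the rising steps $0\to3$ and $1\to4$, and the other near the falling steps $3\to1$ and $4\to x$. If the signal is binary and is high with probability $t$, they pay about $1+2t$ and $3-(3-x)t$. A signal that hurts the first helps the second, and AGS obtain $\hat v_b(\pi)=(9-x)/(5-x)$.

Three signals can hurt both at once. Informally, let the signal be almost always neutral. Let a rare high signal be more likely by $\alpha$ in state $1$, and a rare low signal more likely by $\beta$ in state $0$. A message at the step $u_e\to u_{e+1}$ that is worth an intermediate amount $w$ then pays about $\alpha(u_{e+1}-w)+\beta(w-u_e)$ more in state $1$ than in state $0$. The two messages must have the same premium. This requires $\beta=\alpha$ for the rising pair and $\beta=(x-1)\alpha$ for the falling pair. If $x<2$ and $(x-1)\alpha<\beta<\alpha$, both equilibria are pushed to the bottom of their ranges. For $x=3/2$ we will find $\hat v(\pi)=3/2$, whereas $\hat v_b(\pi)=15/7$.

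\begin{example}\label{ex:three}
The states are $0,1,2$, and the receiver moves to the next action whenever his posterior mean crosses a threshold.
\begin{enumerate}
\item[(a)] The thresholds are $\frac14,\frac32$, the sender's utilities are $(3,1,4)$, and $\pi=\frac1{10}(5,2,3)$.
\item[(b)] The thresholds are $\frac15,\frac35,\frac32$, the sender's utilities are $(0,3,1,4)$, and $\pi=\frac1{11}(5,5,1)$.
\end{enumerate}
\end{example}

In both games $v_0^*(\pi)=3$. In (a) an optimal equilibrium reveals state $0$, yet the optimum is not robust. In (b) no optimal equilibrium reveals a state, yet the optimum is robust. We verify this in Section~\ref{sec:many}. Thus the two-state criterion, read literally, fails in both directions with three states.

\subsection{Related Literature}
Cheap talk originates with \citet{CS}; the state-independent case is developed by \citet{CH} and \citet{LR}. The closest paper to ours is AGS. The model, the definition of $\hat v$, and the classification of two-state equilibria into triples and quadruples of actions are theirs. What we add for two states is the utility of each quadruple under an arbitrary signal, and the minimization over signals. For this we use the classical description of a two-state experiment by the power curve of its best tests \citep{Blackwell,Lehmann}.

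A related line of work perturbs the sender's preferences rather than the receiver's information \citep{DK,Steg,Barton}. Of these, \citet{Barton} treats arbitrary finite state spaces, and also finds that robustness restricts the set of states in which each message is sent. In our setting the state dependence of the sender's utility is generated by the receiver's strategy, so those results do not apply directly.

The proof of Theorem~\ref{th:sufficient} gives each favorable state its own message, which the receiver checks by a test. This is in the spirit of the accept-or-reject model of \citet{GR}. \citet{BTXZ} prove that optimal cheap talk is NP-hard for state-dependent senders, and interpret hardness as an obstacle to simple characterizations. Theorem~\ref{th:hard} has the same interpretation, but concerns state-independent senders, whose unperturbed problem is easy.

\section{Model}
There is a finite state space $\Omega$, a full-support prior $\pi$, and a finite action set $A$. Action $a$ gives the sender $u(a)$ and the receiver $r_a(\omega)$. We assume that $u(a)\ne u(b)$ and $r_a(\omega)\neq r_b(\omega)$ for all $a\ne b$ and all $\omega$. An action is \emph{optimal} at a nonzero vector $\nu\in\real_+^\Omega$ if it maximizes $r_a\cdot\nu$. We assume that a single action is optimal at $\pi$, and write $v(\pi)$ for its utility to the sender.

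The receiver privately observes a signal $s$ in a measurable space $S$, with law $F_\omega$ in state $\omega$. Let $\cF_\delta$ be the set of information structures with $F_\omega\le(1+\delta)F_{\omega'}$ for all $\omega,\omega'$.

The sender observes the state, but not the signal, and sends one of finitely many messages. Her strategy is a decomposition $\pi=\sum_m\nu^m$ into nonzero vectors of $\real^\Omega_+$, where $\nu^m_\omega$ is the joint probability of $\omega$ and $m$. Normalizing $\nu^m$ gives the belief $\mu^m$. Given the receiver's strategy, let $y_m(s)$ be the sender's expected utility after message $m$ and signal $s$, and put
\[
U_\omega(m)=\int y_m\,dF_\omega,\qquad U^*_\omega=\max_mU_\omega(m).
\]
In an \emph{equilibrium}, the receiver uses only actions that are optimal at his posterior given $(m,s)$, and $U_\omega(m)=U^*_\omega$ whenever $\nu^m_\omega>0$. Let $v_F^*(\pi)$ be the supremum of the sender's equilibrium utilities, and let
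\[
\hat v(\pi)=\lim_{\delta\to0}\ \inf_{F\in\cF_\delta}v_F^*(\pi).
\]
Define $\hat v^{(m)}(\pi)$ in the same way, using only structures with at most $m$ signals. Thus $\hat v_b=\hat v^{(2)}$.

We write $v_0^*(\pi)$ for $v^*_F(\pi)$ when $F$ is uninformative. By \citet{LR}, it is the largest $c$ such that $\pi$ is a convex combination of beliefs at each of which some action with $u(a)\ge c$ is optimal. Clearly $v(\pi)\le\hat v(\pi)\le v_0^*(\pi)$.

A \emph{two-state game} is the case studied by AGS. Here $\Omega=\{0,1\}$, a belief is identified with the probability of state $1$, and the actions are $a_1,\dots,a_\ell$, with $a_i$ optimal on $[x_{i-1},x_i]$ for some $0=x_0<\dots<x_\ell=1$. Our assumption on $r$ then holds automatically. We write $u_i=u(a_i)$, and let $a_j$ be the action that is optimal at $\pi$.

\section{Results}
We start with two-state games. For $1\le e<\ell$, the \emph{edge} $e$ is the pair $(a_e,a_{e+1})$. It is \emph{left} if $e<j$ and \emph{right} otherwise. It is \emph{rising} if $u_e<u_{e+1}$ and \emph{falling} otherwise. Its \emph{span} is the closed interval between $u_e$ and $u_{e+1}$. For $w$ in the span, let
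\[
p_e(w)=\frac{w-u_e}{u_{e+1}-u_e}.
\]

The following objects are those of AGS. Put $v_1^*=u_1$ if $u_1$ is interior to the span of a rising right edge, and $v_\ell^*=u_\ell$ if $u_\ell$ is interior to the span of a falling left edge. Otherwise these numbers are $-\infty$. A \emph{quadruple} $q$ consists of a left edge and a right edge, both rising or both falling, whose spans are $[z_1,z_3]$ and $[z_2,z_4]$ in some order, with $z_1<z_2<z_3<z_4$. Let $Q$ be the set of quadruples. The matrix $B$ has a row $(z_2,z_3)$ for each rising quadruple and a row $(z_3,z_2)$ for each falling one. Write $\Val$ for the mixed value of a matrix game in which the row player maximizes, and let $V(B)=\max_qz_2(q)$. AGS proved that
\[
\max\{v(\pi),v_1^*,v_\ell^*,V(B)\}\le\hat v(\pi)\le\hat v_b(\pi)=\max\{v(\pi),v_1^*,v_\ell^*,\Val(B)\}.
\]

For $q\in Q$ and $t\in(0,1)$, put $\tau=t$ if $q$ is rising and $\tau=1-t$ if it is falling, and define
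\begin{equation}\label{eq:D}
D_q(w,t)=\med\big\{-\tau(z_4-z_3),\ \ (1-\tau)z_2+\tau z_3-w,\ \ (1-\tau)(z_2-z_1)\big\},
\end{equation}
where $\med$ is the median. Let $Q(w)=\{q\in Q:z_2(q)<w<z_3(q)\}$. The matrix $B(w)$ has a row for each $q\in Q(w)$, a column for each edge $e$ whose span has $w$ in its interior, and entries $D_q(w,p_e(w))$. Finally, with $\sup\emptyset=-\infty$, let
\[
W=\sup\Big(\{z_2(q):q\in Q\}\cup\{w:Q(w)\neq\emptyset,\ \Val(B(w))\ge0\}\Big).
\]

\begin{theorem}\label{th:value}
In every two-state game, $\hat v(\pi)=\max\{v(\pi),v_1^*,v_\ell^*,W\}$.
\end{theorem}

The proof shows that a number $w>V(B)$ belongs to the second set in the definition of $W$ exactly when $w\le W$. Hence $W$ can be found by bisection, with one linear program per step. It also shows that $W<v_0^*(\pi)$, which gives the main theorem of AGS.

To interpret \eqref{eq:D}, note that its middle term is the amount by which the utility of $q$ exceeds $w$ under a binary signal that is high with probability $t$. A general signal acts like a mixture over $t$, and the utility of $q$ is a root $w$ of the average of $D_q(w,t)$. If there were only the middle term, the mixture could be replaced by its mean, and binary signals would be the worst case. The two outer terms truncate the middle one, and they do so differently for different quadruples.

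\begin{corollary}\label{cor:example}
In Example~\ref{ex:five},
\[
\hat v(\pi)=\begin{cases}\dfrac{13-x}{7-x}&\text{if }2\le x\le4-\sqrt3,\\[2mm] x&\text{otherwise.}\end{cases}
\]
In particular, $\hat v(\pi)<\hat v_b(\pi)=\frac{9-x}{5-x}$ for every $x\in(1,3)$.
\end{corollary}

No counterexample has fewer actions: if $\ell\le4$, then $B$ has at most one row and the two bounds of AGS agree.

\subsection{The Number of Signals in the Worst Case}
\begin{theorem}\label{th:signals}
In every two-state game with $\ell$ actions, $\hat v(\pi)=\hat v^{(\ell)}(\pi)$. For every $m\ge2$ there is a two-state game with $4m+2$ actions in which $\hat v(\pi)<\hat v^{(m)}(\pi)$.
\end{theorem}

Thus the number of signals needed is of order $\ell$. The game in the second statement has $2m$ relevant quadruples, each sensitive to a different quantile of the signal. Holding all of them down forces the likelihood ratio to take more than $m$ values.

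\subsection{Robustness with Many States}\label{sec:many}
Now let $\Omega$ be any finite set. Let $a^*$ be the action with $u(a^*)=v_0^*(\pi)$, and normalize $u(a^*)=0$. Call an action \emph{good} if $u(a)>0$ and \emph{bad} if $u(a)<0$. If $a^*$ is optimal at $\pi$, the optimum is trivially robust. We therefore assume in this subsection that $v(\pi)<v_0^*(\pi)$.

\begin{theorem}\label{th:necessary}
If $\hat v(\pi)=v_0^*(\pi)$, then the game without private information has a sender-optimal equilibrium in which some message rules out a state and leads to $a^*$ with probability one.
\end{theorem}

In particular, the optimum is not robust if $a^*$ is optimal only at beliefs of full support. With two states, ruling out one state reveals the other, and we recover the necessity half of the theorem of AGS.

For sufficiency, call a bad action $b$ and a good action $c$ a \emph{wall} if $d=r_c-r_b$ has coordinates of both signs, and the optimal actions are exactly $b$ and $c$ at every belief with $d\cdot\mu=0$. We refer to a wall by its vector $d$. Given a nonempty family $\cW$ of walls, let $P$ be the set of states $\omega$ with $d_\omega>0$ for some $d\in\cW$, and define
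\begin{align*}
K^+&=\sum_{d\in\cW}\{\nu\ge0:d\cdot\nu\ge0\},\qquad K^0=\sum_{d\in\cW}\{\nu\ge0:d\cdot\nu=0\},\\
R&=\{\rho\ge0:\ \rho=0\text{ on }P,\ \ \pi-\rho\in K^0\}.
\end{align*}
The polytope $R$ consists of the \emph{residuals} that can remain once all states in $P$ have been pooled into beliefs on the walls.

\begin{theorem}\label{th:sufficient}
Suppose that, for some family of walls, $\pi\notin K^+$ and $a^*$ is the only optimal action at every $\rho\in R$. Then $\hat v(\pi)=v_0^*(\pi)$.
\end{theorem}

Without private information the sender needs only one residual at which $a^*$ is optimal. With it, the signal determines which states prefer the wall messages, so the condition is imposed on all residuals. In a two-state game with $a^*=a_1$, some rising right edge is a wall, and its only residual is concentrated on state $0$. This is the sufficiency half of the theorem of AGS.

\begin{theorem}\label{th:wall}
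Suppose that $d$ is a wall with $d\cdot\pi<0$, and that a good and a bad action are both optimal only at beliefs with $d\cdot\mu=0$. Let $\cW=\{d\}$. If $\hat v(\pi)=v_0^*(\pi)$, then $a^*$ is optimal at every $\rho\in R$. The converse holds for all priors outside a finite union of hyperplanes.
\end{theorem}

The hypothesis holds, for instance, when the receiver follows thresholds in the posterior mean and the sender's utility first falls and then rises along his actions. With two states the optimum in such a game is always robust. With three it need not be.

Indeed, in Example~\ref{ex:three} the wall is $d=(-\frac32,-\frac12,\frac12)$. In (a), the endpoints of $R$ are $\frac1{10}(\frac{14}3,0,0)$ and $\frac1{10}(4,2,0)$. The first gives an optimal equilibrium that reveals state $0$. The second has mean $\frac13>\frac14$, so the optimum is not robust by Theorem~\ref{th:wall}. In (b), the endpoints are $\frac1{11}(5,4,0)$ and $\frac1{11}(\frac{14}3,5,0)$. Their means $\frac49$ and $\frac{15}{29}$ lie in $(\frac15,\frac35)$, so the optimum is robust by Theorem~\ref{th:sufficient}. Revealing a state would give the sender $0$, $1$ or $4$, so no optimal equilibrium does so.

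\subsection{The Complexity of Robustness}
The value $v_0^*(\pi)$ can be computed with one linear program per action, and so can the condition in Theorem~\ref{th:wall}. With several walls, the sender must also choose which of them to use.

\begin{theorem}\label{th:hard}
Given a game with rational data in which $v(\pi)=-1$ and $v_0^*(\pi)=0$, it is NP-hard to distinguish between $\hat v(\pi)=0$ and $\hat v(\pi)=-1$.
\end{theorem}

Without private information, the sender may divide a state between a wall message and the message that induces $a^*$. A suitable weak signal makes her strictly prefer the wall message whenever it is in use. This turns a linear feasibility problem into an integer one.

\section{Conclusion}
With two states, the sender's robust utility is now known exactly, and it can be strictly lower than binary signals suggest. With more states, a robust nontrivial optimum requires ruling out a state, but deciding robustness is NP-hard. Our hardness result lets the number of states grow. We have not obtained a formula for $\hat v$, or a criterion that covers all games, for a fixed number of states greater than two.

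\newpage
\appendix
\begin{center}{\Large\textbf{Appendix}}\end{center}
\section{Proofs}
\subsection{Lemmas}
The lemmas in this subsection concern two-state games. Let $\cG$ be the set of nonzero concave Lipschitz functions on $[0,1]$ that vanish at $0$ and $1$. They are positive on $(0,1)$. Let $\cG_m\subset\cG$ consist of the piecewise linear functions with at most $m$ pieces. Integrating twice shows that each $g\in\cG$ is a mixture of \emph{tents}:
\begin{equation}\label{eq:tents}
g(p)=\int_{(0,1)}\Lambda_t(p)\,d\lambda(t),\qquad \Lambda_t(p)=\min\{(1-t)p,\ t(1-p)\},
\end{equation}
where $\lambda=-g''$ is a finite nonzero measure.

A \emph{test} is a measurable $\phi:S\to[0,1]$. Write $E_\omega\phi=\int\phi\,dF_\omega$, and define
\[
g_F(p)=\max\{E_1\phi-E_0\phi:\ E_0\phi=p\}.
\]
A \emph{cutoff test} equals $1$ where $dF_1/dF_0$ is above some cutoff and $0$ where it is below. By the Neyman--Pearson lemma \citep[Theorem 3.2.1]{Lehmann}, for each $p\in(0,1)$ there is a cutoff test with $E_0\phi=p$, and every such test attains the maximum.

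\begin{lemma}\label{lem:curves}
If $F\in\cF_\delta$ is informative, then $g_F\in\cG$ and $g_F\le\delta$. If it also has at most $m$ signals, then $g_F\in\cG_m$. Conversely, for every $g\in\cG_m$ and $\delta>0$, some positive multiple of $g$ equals $g_F$ for an $F\in\cF_\delta$ with at most $m$ signals.
\end{lemma}
\begin{proof}
The set of tests is convex, so $g_F$ is concave. We have $0\le g_F(p)\le\delta\min\{p,1-p\}$, so $g_F$ is Lipschitz. It is nonzero since $F_0\ne F_1$. With finitely many signals, cutoff tests trace one linear piece per signal, of length $F_0(s)$ and slope $F_1(s)/F_0(s)-1$. For the converse, take one signal $s$ per piece of $g$. Let $F_0(s)$ be the length of the piece, and let $F_1(s)=F_0(s)(1+\eta\sigma_s)$, where $\sigma_s$ is its slope and $\eta>0$ is small. Then $g_F=\eta g$.
\end{proof}

Given $g\in\cG$ and $w$ in the span of an edge $e$, let $h_e(w)=|u_{e+1}-u_e|\,g(p_e(w))$. For $q\in Q$ and $w\in[z_2,z_3]$, let $D_q(w;g)=h_e(w)-h_{e'}(w)$, where $e$ is the edge of $q$ with span $[z_1,z_3]$ and $e'$ is the other one.

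\begin{lemma}\label{lem:crossing}
Let $g\in\cG$, with $\lambda$ as in \eqref{eq:tents}.
\begin{enumerate}
\item[(i)] If $e$ and $e'$ are both rising or both falling, and the span of $e'$ lies in the interior of the span of $e$, then $h_e>h_{e'}$ on the span of $e'$.
\item[(ii)] For $q\in Q$ we have $D_q(w;g)=\int D_q(w,t)\,d\lambda(t)$. This function of $w$ is continuous and nonincreasing, positive at $z_2$, and negative at $z_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:tents},
\[
h_e(w)=\int\min\{(1-t)|w-u_e|,\ t|u_{e+1}-w|\}\,d\lambda(t).
\]
In (i), both terms of the minimum are strictly larger for $e$ than for $e'$. For (ii), put $X=(1-\tau)(w-z_1)$, $Y=\tau(z_3-w)$, $\alpha=(1-\tau)(z_2-z_1)$ and $\beta=\tau(z_4-z_3)$. The difference between the two integrands is
\[
\min\{X,Y\}-\min\{X-\alpha,Y+\beta\}=\med\{-\beta,\ Y-X+\alpha,\ \alpha\}=D_q(w,t),
\]
which is nonincreasing in $w$. Finally, each $h_e$ is continuous, vanishes at the ends of its span, and is positive inside it.
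\end{proof}

Let $w_q(g)\in(z_2,z_3)$ be the largest root of $D_q(\cdot\,;g)$, and let $W(g)=\max_{q\in Q}w_q(g)$, with $W(g)=-\infty$ if $Q=\emptyset$. These numbers do not change when $g$ is multiplied by a positive constant. The next lemma is a quantitative form of Theorem 2 of AGS.

\begin{lemma}\label{lem:equilibria}
There is a constant $C$ such that, for all small $\delta$ and all informative $F\in\cF_\delta$,
\[
\big|v_F^*(\pi)-\max\{v(\pi),v_1^*,v_\ell^*,W(g_F)\}\big|\le C\delta.
\]
\end{lemma}
\begin{proof}
A signal multiplies the odds of a belief by a factor in $[(1+\delta)^{-1},1+\delta]$. Take $\delta$ so small that the resulting interval of posteriors contains at most one of $x_1,\dots,x_{\ell-1}$ for every belief, and none for the belief $\pi$.

A message is then of one of two kinds. It is \emph{pure} if a single action $a$ follows it almost surely. In this case $U_0=U_1=u(a)$, and $a$ is optimal at the message's belief. Otherwise it \emph{mixes} on some edge $e$. Its belief is then interior and on the same side of $\pi$ as $x_e$, and the receiver chooses $a_{e+1}$ according to a cutoff test. Therefore $U_0=w$ is interior to the span of $e$, and
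\begin{equation}\label{eq:premium}
U_1-U_0=(u_{e+1}-u_e)\,g_F(p_e(w))=\pm h_e(w)\ne0,
\end{equation}
with the plus sign for a rising edge. Conversely, every $w$ interior to the span of $e$ arises in this way. Take a cutoff test with $E_0\phi=p_e(w)$, and the belief that is moved to $x_e$ by a likelihood ratio equal to the cutoff.

Consider an equilibrium. If all beliefs equal $\pi$, its utility is $v(\pi)$. Otherwise take messages $m_L$ and $m_H$ with beliefs below and above $\pi$. Then $U_0^*=U_0(m_L)$ and $U_1^*=U_1(m_H)$. A mixing message is sent in both states, so its utility vector is $(U_0^*,U_1^*)$. There are three cases.

\emph{Both messages are pure.} Each is weakly preferred to the other in some state, so they induce the same action. This action is optimal at $\pi$, and the utility is $v(\pi)$.

\emph{Exactly one is pure.} By symmetry, let $m_L$ induce the action $a$. Then $U_1^*\ge u(a)=U_0^*$, and the inequality is strict by \eqref{eq:premium}. So $m_L$ is not sent in state $1$, and $a=a_1$. Moreover, $m_H$ mixes on a rising right edge with $u_1$ interior to its span. The utility is $v_1^*+O(\delta)$.

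\emph{Both mix.} They do so on a left edge $e$ and a right edge $e'$. By \eqref{eq:premium}, these are both rising or both falling, and $h_e(w)=h_{e'}(w)$ at the point $w=U_0^*$, which is interior to both spans. Adjacent edges with the same direction have no such common point, so the four actions are distinct. Lemma~\ref{lem:crossing}(i) excludes nested spans. So the edges form a quadruple $q$, $w$ is a root of $D_q(\cdot\,;g_F)$, and the utility is at most $W(g_F)+O(\delta)$.

It remains to attain these utilities. Sending a single message gives $v(\pi)$. If $v_1^*$ is finite, split $\pi$ between the belief $0$ and a message that mixes on the corresponding edge with $U_0=u_1$. By \eqref{eq:premium} this is an equilibrium. The case of $v_\ell^*$ is symmetric. For $q\in Q$, split $\pi$ between messages that mix on its two edges with $U_0=w_q(g_F)$. They have the same utility vector, so this is an equilibrium too.
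\end{proof}

\subsection{Proofs of Theorem~\ref{th:value} and Corollary~\ref{cor:example}}
\begin{proof}[\textbf{Proof of Theorem~\ref{th:value}}]
Each of $v(\pi)$, $v_1^*$, $v_\ell^*$ and $z_3(q)$ is at most $v_0^*(\pi)$, so uninformative structures do not affect the limits below. By Lemmas~\ref{lem:curves} and~\ref{lem:equilibria}, for $m\ge2$,
\begin{align}
\hat v^{(m)}(\pi)&=\max\Big\{v(\pi),v_1^*,v_\ell^*,\inf_{g\in\cG_m}W(g)\Big\},\label{eq:m}\\
\hat v^{(m)}(\pi)\ge\hat v(\pi)&\ge\max\Big\{v(\pi),v_1^*,v_\ell^*,\inf_{g\in\cG}W(g)\Big\}.\notag
\end{align}
We may assume $Q\ne\emptyset$. It suffices to show that the infima over $\cG$ and over $\cG_\ell$ both equal $W$. All three numbers are at least $V(B)$.

Fix $w>V(B)$. If $q\notin Q(w)$, then $w_q(g)<z_3(q)\le w$ for every $g$. Hence, by Lemma~\ref{lem:crossing}(ii),
\begin{equation}\label{eq:test}
W(g)<w\iff D_q(w;g)<0\ \text{ for all }q\in Q(w).
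\end{equation}
If $Q(w)=\emptyset$, this holds for every $g$. Otherwise, the right side depends only on the values of $g$ at the points $p_e(w)$ given by the columns of $B(w)$. There are at most $\ell-1$ such points. The linear interpolation of $g$ through them and through $0$ and $1$ belongs to $\cG_\ell$. By \eqref{eq:tents}, it is a nonzero nonnegative combination of the tents $\Lambda_{p_e(w)}$, and every such combination belongs to $\cG_\ell$. So the following are equivalent: some $g\in\cG$ has $W(g)<w$; some $g\in\cG_\ell$ has $W(g)<w$; some mixture of the columns of $B(w)$ is negative in every row; $\Val(B(w))<0$.

Thus, for $w>V(B)$, either infimum is at least $w$ if and only if $Q(w)\neq\emptyset$ and $\Val(B(w))\ge0$. Both therefore equal $W$. Note also that $W\le W(g)<\max_qz_3(q)\le v_0^*(\pi)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:example}}]
There is a rising quadruple with $z=(0,1,3,4)$ and a falling one with $z=(1,x,3,4)$. Since $v(\pi)=1$, $v_1^*=-\infty$ and $v_5^*=V(B)=x$, we have $\hat v(\pi)=W$. For $w\in(x,3)$,
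\begin{align*}
D_1(w,t)&=\med\{-t,\ 1+2t-w,\ 1-t\},\\
D_2(w,t)&=\med\{-(1-t),\ 3-w-(3-x)t,\ (x-1)t\}.
\end{align*}
Let $\bar w=(13-x)/(7-x)<3$.

Suppose that $x<2$ or $w>\bar w$. At $t_0=(w-1)/3$ we have $D_1(w,t_0)=-t_0$. We also have $D_2(w,t_0)<t_0$: its first term is negative, its third is below $t_0$ if $x<2$, and its second is below $t_0$ if $w>\bar w$. For $t_1$ close to $1$, $D_1(w,t_1)=1-t_1=-D_2(w,t_1)$. Choose $\alpha>0$ with $D_2(w,t_0)<\alpha<t_0$, and let $g=\Lambda_{t_0}+\frac{\alpha}{1-t_1}\Lambda_{t_1}$. Then $D_1(w;g)$ and $D_2(w;g)$ are both negative, so $W<w$.

Suppose instead that $x\ge2$ and $w\le\bar w$. We claim that $D_1(w,t)+D_2(w,t)\ge0$ for all $t$. This is clear if $D_1=1-t$ or $D_2=(x-1)t$. Otherwise $D_1=\max\{-t,1+2t-w\}$ and $D_2\ge3-w-(3-x)t$. With $\theta=(4-x)/3\in(0,1)$,
\[
D_1+D_2\ge\theta(1+2t-w)-(1-\theta)t+3-w-(3-x)t=\tfrac13(7-x)(\bar w-w)\ge0.
\]
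So no $g$ satisfies the right side of \eqref{eq:test}, and $W\ge w$.

Hence $W=x$ for $x<2$, and $W=\max\{x,\bar w\}$ for $x\ge2$. Moreover, $\bar w\ge x$ exactly when $x\le4-\sqrt3$. Finally, $x<\frac{9-x}{5-x}$ because $(x-3)^2>0$, and $\bar w=1+\frac6{7-x}<1+\frac4{5-x}=\frac{9-x}{5-x}$ because $x>1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:signals}}
\begin{proof}
The first statement was shown in the proof of Theorem~\ref{th:value}. For the second, let $c_k=(-1)^kk!$ for $1\le k\le2m+1$, and define $c_k'$ by $1/c_k'=1/c_k-\eta$. For small $\eta>0$, each $c'_k$ is slightly larger than $c_k$. Let the sender's utilities be
\[
c_1,\dots,c_{2m+1},\ c_1',\dots,c_{2m+1}',
\]
in this order, with $j=2m+1$. Then $v(\pi)$, $v_1^*$ and $v_\ell^*$ are negative.

For $1\le k\le2m$, the edges $(c_k,c_{k+1})$ and $(c'_k,c'_{k+1})$ form a quadruple $q_k$. If $k\ne k'$ have the same parity, the spans of $(c_k,c_{k+1})$ and $(c'_{k'},c'_{k'+1})$ are strictly nested. So any other quadruple uses the edge $(c_{2m+1},c_1')$ and has $z_3<0$.

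Let $p_k=1/(k+2)$ and $p'_k$ be the values of $p_e(0)$ for the left and right edges of $q_k$. Then $p_k'<p_k$ for odd $k$ and $p_k'>p_k$ for even $k$. For small $\eta$ this gives
\begin{equation}\label{eq:order}
p_{2i}<p'_{2i}<p'_{2i-1}<p_{2i-1}\qquad(1\le i\le m).
\end{equation}
Write $g(p)=p(1-p)\psi(p)$. An edge with $0$ interior to its span has $h_e(0)=\psi(p_e(0))/|1/u_e-1/u_{e+1}|$. The denominator is the same for both edges of $q_k$. Therefore
\begin{equation}\label{eq:psi}
D_{q_k}(0;g)\ \text{ has the sign of }\ \psi(p_k)-\psi(p_k').
\end{equation}

Take $g(p)=p(1-p)$. By \eqref{eq:psi}, $0$ is a root for every $q_k$. It is the only root. Indeed, if $z_2<w<w'<z_3$, then $D_q(w,t)>0>D_q(w',t)$ on an interval of values of $t$, and here $\lambda$ has full support. Hence $W(g)=0$ and $\hat v(\pi)\le0$.

Now fix disjoint open intervals $O_i\subset(0,1)$ containing $[p_{2i},p_{2i-1}]$, for $1\le i\le m$. A function $g\in\cG_m$ has at most $m-1$ kinks, so on some $O_i$ it equals $\alpha(1-p)+\beta p$. Concavity gives $\alpha,\beta\ge0$, and we may rescale so that $\alpha+\beta=1$. On $O_i$ the function $\psi(p)=\alpha/p+\beta/(1-p)$ is strictly convex. By \eqref{eq:order}, it cannot satisfy both $\psi(p_{2i})\le\psi(p'_{2i})$ and $\psi(p_{2i-1})\le\psi(p'_{2i-1})$. So
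\[
\max\{D_{q_{2i-1}}(w;g),\ D_{q_{2i}}(w;g)\}>0\quad\text{at }w=0.
\]
For $w$ near $0$ this maximum depends only on $(i,\alpha,w)$, and it is continuous in $(\alpha,w)$. By compactness, it is positive at some $w_0>0$ that does not depend on $g$. Thus $W(g)\ge w_0$ on $\cG_m$, and \eqref{eq:m} gives $\hat v^{(m)}(\pi)\ge w_0>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:necessary}}
From now on $\Omega$ is any finite set and $v_0^*(\pi)=u(a^*)=0$. The following lemma is used for Theorems~\ref{th:necessary} and~\ref{th:wall}.

\begin{lemma}\label{lem:limit}
Suppose that $\hat v(\pi)=0$. Let $F^\eps$ be structures on a finite set $S$ with $F^\eps_\omega(s)\to f(s)>0$ for all $\omega,s$ as $\eps\to0$. Along some sequence $\eps\to0$ there are equilibria, with a common set of messages, such that:
\begin{enumerate}
\item[(i)] the set $T_m$ of states that send $m$, and the set of actions played after each $(m,s)$, do not depend on $\eps$;
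\item[(ii)] the receiver's strategies converge, and $\nu^m,\mu^m,y_m$ converge to limits $\bar\nu^m,\bar\mu^m,\bar y_m$;
\item[(iii)] every action played after $m$ is optimal at $\bar\mu^m$, and $\sum_sf(s)\bar y_m(s)=0$.
\end{enumerate}
The messages with $\bar\nu^m\neq0$, together with the receiver's limit strategy averaged over $f$, form a sender-optimal equilibrium without private information.
\end{lemma}
\begin{proof}
Take equilibria with utility at least $-o(1)$. By Carath\'eodory's theorem, $\pi$ is a convex combination of at most $|\Omega|$ of the induced beliefs. Keeping only those messages, with the same responses, preserves the equilibrium conditions and each $U^*_\omega$. Passing to a subsequence gives (i) and (ii). All posteriors after $m$ converge to $\bar\mu^m$, which gives the first part of (iii). In every state $U_\omega(m)\to\sum_sf(s)\bar y_m(s)$. Each message is best in some state, so these limits have a common value, which is nonnegative. The limit profile is thus an equilibrium without private information, and so the value is also at most $v_0^*(\pi)=0$.
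\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:necessary}}]
We construct a signal under which the receiver is indifferent too rarely to equalize the sender's utility across states. This extends the binary-signal argument of AGS.

Let $|S|=|\Omega|$. For each nonempty $T\subseteq\Omega$, fix $\omega_T\in T$. Given $\theta\in\real^{\Omega\times S}$, let $\xi_T(s)\in\real^{|T|}$ have first coordinate $1$ and remaining coordinates $\theta_\omega(s)-\theta_{\omega_T}(s)$ for $\omega\in T\setminus\{\omega_T\}$. Choose $\theta$ so that, for all $T$ and all $S'\subseteq S$ with $|S'|=|T|$:
\begin{enumerate}
\item[(G1)] the matrix $\big(\theta_\omega(s)(r_{a_s}(\omega)-r_{b_s}(\omega))\big)_{\omega\in T,s\in S'}$ is nonsingular for all choices of actions $a_s\ne b_s$;
\item[(G2)] the vectors $\xi_T(s)$, $s\in S'$, are linearly independent.
\end{enumerate}
This only requires finitely many nonzero polynomials in $\theta$ not to vanish. Next choose a full-support $f\in\Delta(S)$ so that, for all $T$, all $S'\subset S$ with $|S'|=|T|-1$, and all choices of actions $a_s\ne a^*$:
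\begin{enumerate}
\item[(G3)] $\sum_{s\notin S'}f(s)u(a_s)\xi_T(s)\notin\operatorname{span}\{\xi_T(s):s\in S'\}$.
\end{enumerate}
By (G2), and since $u(a_s)\ne0$, each of these conditions excludes a proper linear subspace of $\real^S$. Let $F^\eps_\omega(s)=f(s)(1+\eps\theta_\omega(s))/Z_\omega$, where $Z_\omega$ normalizes, and apply Lemma~\ref{lem:limit}. Using $\sum_sf(s)\bar y_m(s)=0$, we get
\begin{equation}\label{eq:first}
\frac{U_\omega(m)-U_{\omega'}(m)}{\eps}\longrightarrow\sum_sf(s)\big(\theta_\omega(s)-\theta_{\omega'}(s)\big)\bar y_m(s).
\end{equation}

After a message $m$, the receiver randomizes at no more than $|T_m|-1$ signals. Otherwise there would be $|T_m|$ signals $s$, and actions $a_s\neq b_s$, with
\[
\sum_{\omega\in T_m}\frac{\mu^m_\omega}{Z_\omega}\big(1+\eps\theta_\omega(s)\big)\big(r_{a_s}(\omega)-r_{b_s}(\omega)\big)=0 .
\]
The determinant of this system in the unknowns $\mu^m_\omega/Z_\omega$ would vanish for infinitely many $\eps$. But it is a polynomial in $\eps$ whose leading coefficient is nonzero by (G1).

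Since $v_0^*(\pi)=0$, there is a message $m^*$ with $\bar\nu^{m^*}\ne0$ such that no good action is optimal at $\bar\mu^{m^*}$. By (iii), $\bar y_{m^*}\equiv0$, and in the limit $a^*$ follows $m^*$ with probability one. It remains to show that $T_{m^*}\ne\Omega$.

Suppose that $T_{m^*}=\Omega$. Then \eqref{eq:first} for $m^*$ gives $U^*_\omega-U^*_{\omega'}=o(\eps)$ for all $\omega,\omega'$. Since $a^*$ is not optimal at $\pi$, there is a message $m$ such that $a^*$ is not optimal at $\bar\mu^m$, and hence is never played after $m$. Let $T=T_m$. On $T$ we have $U_\omega(m)=U^*_\omega$, so (iii) and \eqref{eq:first} give
\[
\sum_sf(s)\bar y_m(s)\xi_T(s)=0.
\]
Outside some set $S'$ of $|T|-1$ signals, $\bar y_m(s)=u(a_s)$ for an action $a_s\ne a^*$. This contradicts (G3).
\end{proof}

\subsection{Proofs of Theorems~\ref{th:sufficient} and~\ref{th:wall}}
\begin{proof}[\textbf{Proof of Theorem~\ref{th:sufficient}}]
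We first construct a strategy profile for an arbitrary $F\in\cF_\delta$. We then show that it is an equilibrium when $\delta$ is small.

\emph{Step 1: an auxiliary game.} There is a message $*$, which is followed by $a^*$. There is also a message $m=(d,p)$ for each $d\in\cW$ and each state $p$ with $d_p>0$. It is followed by a test $\phi^m$ that chooses between the bad action $b$ and the good action $c$ of the wall $d$, so that
\[
U_\omega(m)=u(b)+(u(c)-u(b))E_\omega\phi^m.
\]
Fix $\eta>0$. Each state $\omega$ is a player. It may randomize over $*$ and the messages $(d,p)$ with $\omega=p$ or $d_\omega<0$. It receives $U_\omega(m)$, plus a bonus $\eta$ when $m=(d,\omega)$. For each $m=(d,p)$, a further player chooses the vector $(E_\omega\phi^m)_{\omega}$ to maximize
\[
\sum_\omega\big(\nu^m_\omega+\eta\mathbf 1_{\omega=p}\big)d_\omega E_\omega\phi^m ,
\]
where $\nu^m$ is induced by the states' strategies and may be zero. The available vectors form a convex set, which is compact because the set of tests is weak-$*$ compact. Payoffs are continuous and affine in each player's own strategy, so a Nash equilibrium exists by Kakutani's theorem.

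In such an equilibrium, fix $m=(d,p)$. Let $\phi$ be any test between $b$ and $c$ that gives each state with $d_\omega<0$ at most its equilibrium payoff. Then $E_\omega\phi\le E_\omega\phi^m$ for every $\omega\ne p$ that sends $m$. Since $\phi^m$ is optimal and $p$ has positive weight, $E_p\phi\le E_p\phi^m$. We apply this to the constant test that is worth $0$, and to the test of any message $(d,p')$. Both qualify, because the states with $d_\omega<0$ may send $*$ and $(d,p')$. We get
\begin{equation}\label{eq:ic}
U_p(d,p)\ge0,\qquad U_p(d,p)\ge U_p(d,p').
\end{equation}
By the first inequality and the bonus, no state in $P$ sends $*$.

Let $\eta\to0$ along a sequence on which the equilibria converge. In the limit, \eqref{eq:ic} still holds and $\nu^*=0$ on $P$. Each test is optimal for $\nu^m$ among tests between $b$ and $c$. Each state sends only messages that are best among those permitted to it. By \eqref{eq:ic}, these are best among all messages, and they are worth at least $0$. Discard the unused messages.

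\emph{Step 2: the receiver's incentives.} It suffices to show that this profile is an equilibrium for all small $\delta$ and all $F\in\cF_\delta$. Suppose it is not, along a sequence of structures with $\delta\to0$. Pass to a subsequence on which the set of used messages is constant and the vectors $\nu^m$ and $\mu^m$ converge to $\bar\nu^m$ and $\bar\mu^m$. The posteriors after $m$ then converge to $\bar\mu^m$ uniformly, outside null sets.

For a used message $m=(d,p)$, \eqref{eq:ic} shows that $c$ is chosen with positive probability, so $d\cdot\bar\mu^m\ge0$. Since $\pi\notin K^+$, it follows that $\bar\nu^*\ne0$. A state that sends $*$ gets at most $0$ from $m$. So $b$ is also chosen with positive probability, and $d\cdot\bar\mu^m=0$. Hence $\bar\nu^*\in R$. The only optimal actions are thus $b$ and $c$ at $\bar\mu^m$, and $a^*$ at $\bar\mu^*$. Far enough along the sequence no other action is optimal at the corresponding posteriors, so the profile is an equilibrium. This is a contradiction.
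\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:wall}}]
Let $b$ and $c$ be the actions of the wall, and let $N=\Omega\setminus P$. Here
\[
R=\{\rho:\ 0\le\rho\le\pi,\ \rho=0\text{ on }P,\ d\cdot\rho=d\cdot\pi\}.
\]
Suppose that $\hat v(\pi)=0$ but $a^*$ is not optimal at some point of $R$. By convexity it is not optimal at some extreme point $\rho^*$. At most one coordinate of $\rho^*$ lies strictly between $0$ and $\pi_\omega$. So we can order the states, with $N$ before $P$, such that $\rho^*$ is an \emph{initial segment}: a vector between $0$ and $\pi$ that equals $\pi$ before some state and $0$ after it. As an initial segment $\rho$ grows, $d\cdot\rho$ strictly decreases through $N$ and then strictly increases through $P$. The only initial segments with $d\cdot\rho=d\cdot\pi$ are therefore $\rho^*$ and $\pi$.

Choose numbers $\theta_\omega$ that strictly increase in this order, and are negative on $N$ and positive on $P$. Take two signals, with $F_\omega^\eps(s_1)=\frac12+\eps\theta_\omega$, and apply Lemma~\ref{lem:limit}. With $\sigma_m=y_m(s_1)-y_m(s_0)$,
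\[
U_\omega(m)=\tfrac12\big(y_m(s_0)+y_m(s_1)\big)+\eps\theta_\omega\sigma_m.
\]

Call $m$ a wall message if $d\cdot\bar\mu^m=0$. After any other message, good and bad actions are not both played. By (iii), $a^*$ is then optimal at $\bar\mu^m$ and $\sigma_m\to0$. After a wall message only $b$ and $c$ are played. The unnormalized advantage of $c$ over $b$ is larger at $s_1$ than at $s_0$, by $2\eps\sum_\omega\mu^m_\omega d_\omega\theta_\omega>0$. So either $c$ is certain after $s_1$ or $b$ is certain after $s_0$. By (iii), $\sigma_m$ converges to $2u(c)$ or to $-2u(b)$, both of which are positive.

Suppose that $\omega$ sends a wall message $m$ and $\omega'$ sends a message $m'$ that is not a wall message. Adding their incentive constraints gives $(\theta_\omega-\theta_{\omega'})(\sigma_m-\sigma_{m'})\ge0$, so $\theta_\omega\ge\theta_{\omega'}$. Hence the sum $\rho$ of $\bar\nu^{m'}$ over all such $m'$ is an initial segment. It satisfies $d\cdot\rho=d\cdot\pi$, and $a^*$ is optimal at it. But $a^*$ is optimal at neither $\rho^*$ nor $\pi$, a contradiction.

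For the converse, suppose that $a^*$ is optimal throughout $R$. Since $d\cdot\pi<0$, Theorem~\ref{th:sufficient} applies unless some other action $a$ ties with $a^*$ at a point of $R$, and hence at an extreme point $\rho$. For some $N_1\subset N$ and $\omega_0\in N\setminus N_1$, this point equals $\pi$ on $N_1$, vanishes outside $N_1\cup\{\omega_0\}$, and has $\rho_{\omega_0}=\sum_{\omega\notin N_1}d_\omega\pi_\omega/d_{\omega_0}$. The tie $(r_{a^*}-r_a)\cdot\rho=0$ is then a homogeneous linear equation in $\pi$. It is nontrivial, because the coefficient of $\pi_p$ is nonzero for $p\in P$. There are finitely many such equations.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hard}}
\begin{proof}
We reduce from the NP-complete problem \textsc{Partition} \citep{Karp}: given positive integers $\kappa_1,\dots,\kappa_k$ with even sum $2T$, decide whether some of them sum to $T$. Put $\kappa_0=-T$ and $\Omega=\{0,\dots,k\}$. A \emph{solution} is then a set $J\subseteq\{1,\dots,k\}$ with $\sum_{\omega\in\Omega\setminus J}\kappa_\omega=0$.

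\emph{The game.} The prior is uniform. We rescale all vectors so that $\pi=(1,\dots,1)$. Let $L=20kT$. For $1\le p\le k$, let $d^p_p=1$ and $d^p_\omega=-(L+p)$ for $\omega\neq p$. Let $e_0$ be the unit vector of state $0$. The actions and utilities are
\[
\begin{array}{c|cccc}
 & a^* & b & b' & c_p\ \ (1\le p\le k)\\\hline
r & 0 & \kappa-\frac12e_0 & -\kappa-\frac12e_0 & r_b+d^p\\
u & 0 & -1 & -2 & p+1
\end{array}
\]
No two actions give the receiver the same utility in any state.

Let $C_p=\{\nu\ge0:d^p\cdot\nu\ge0\}$. A nonzero $\nu\in C_p$ has mass at most $\nu_p/L$ outside $p$. Hence $r_b\cdot\nu>0>r_{b'}\cdot\nu$, and $d^{p'}\cdot\nu<0$ for $p'\ne p$. So $c_p$ is optimal exactly on $C_p$, and $(b,c_p)$ is a wall. The action $a^*$ is optimal exactly when $|\kappa\cdot\nu|\le\nu_0/2$, and it is the only optimal action when the inequality is strict. It is optimal nowhere on $C_p$. At $\pi$ only $b$ is optimal, so $v(\pi)=-1$.

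Suppose that $\pi=\rho+\sum_{p\in J}\nu^p$, with $\rho\ge0$ and $\nu^p\in C_p$. The vectors $\nu^p$ put total mass at most $k/L=1/(20T)$ outside $J$. Therefore
\begin{equation}\label{eq:round}
0.9\le\rho_0\le1,\qquad\text{and if }\rho=0\text{ on }J,\quad\Big|\kappa\cdot\rho-\sum_{\omega\notin J}\kappa_\omega\Big|\le0.1 .
\end{equation}
In particular $\pi\notin\sum_pC_p$, so $v_0^*(\pi)\le0$. On the other hand, $\pi$ is the sum of $(1,\frac12,\dots,\frac12)$, where $a^*$ is optimal, and of vectors concentrated on the single states $p\ge1$. So $v_0^*(\pi)=0$.

\emph{If there is a solution $J$,} use the walls $d^p$ with $p\in J$. By \eqref{eq:round}, $\pi\notin K^+$, and every $\rho\in R$ has $|\kappa\cdot\rho|\le0.1<\rho_0/2$. Theorem~\ref{th:sufficient} gives $\hat v(\pi)=0$.

\emph{If there is no solution,} fix $\beta\in(0,1)$ and let $\gamma=\beta/(k+3)$. Take $S=\Omega\cup\{\emptyset\}$ and
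\[
F_\omega(\emptyset)=1-\gamma,\qquad F_\omega(s)=\gamma\Big(\frac{1-\eps}{k+1}+\eps\mathbf 1_{s=\omega}\Big)\quad(s\in\Omega).
\]
The signal $\emptyset$ leaves beliefs unchanged, and for every message
\begin{equation}\label{eq:diff}
|U_\omega(m)-y_m(\emptyset)|\le\beta,\qquad U_\omega(m)-U_{\omega'}(m)=\gamma\eps\big(y_m(\omega)-y_m(\omega')\big).
\end{equation}
By compactness, the following holds for all small $\eps$. Starting from a belief on the wall $d^p$, only $b$ and $c_p$ can be optimal after any signal. Starting from a belief at which $a^*$ is optimal, no good action is optimal after any signal.

Suppose that an equilibrium gives the sender more than $-1+3\beta$. By \eqref{eq:diff} and the sender's incentive constraints, the numbers $y_m(\emptyset)$ are within $2\beta$ of each other, and they all exceed $-1$. So for each message, either $a^*$ is optimal at $\mu^m$, or $\mu^m\in C_p$ for some $p$. Let $\rho$ be the sum of $\nu^m$ over messages of the first kind, and let $J$ be the set of indices $p$ that occur in messages of the second kind. By \eqref{eq:round}, a message of the first kind exists. Hence $y_m(\emptyset)\le2\beta<2$ for all $m$.

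Let $p\in J$ and $\mu^m\in C_p$. Since $u(c_p)\ge2$, the action $b$ is sometimes played after $(m,\emptyset)$, so $d^p\cdot\mu^m=0$. Thus $m$ is sent in state $p$ and in some state $\omega\neq p$. After a signal $s\in\Omega$, the advantage of $c_p$ over $b$ has the sign of $\mu^m_sd^p_s$. So $y_m(p)=p+1$ and $y_m(\omega)=-1$, and \eqref{eq:diff} gives $U^*_p\ge U^*_\omega+3\gamma\eps$. For a message $m'$ of the first kind, $y_{m'}$ takes values in $[-2,0]$, so
\[
U_p(m')\le U_\omega(m')+2\gamma\eps<U_p^*.
\]
Therefore $\rho=0$ on $J$. Since $a^*$ is optimal at $\rho$, \eqref{eq:round} gives $|\sum_{\omega\notin J}\kappa_\omega|\le0.6$. This sum is an integer, so $J$ is a solution, a contradiction.

Hence $v_F^*(\pi)\le-1+3\beta$ for all small $\eps$. Letting $\eps\to0$ and then $\beta\to0$ gives $\hat v(\pi)=-1$.
\end{proof}

\end{document}
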